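\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\bT}{\bm{T}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\GL}{\mathrm{GL}}

\title{Coefficientwise total positivity of order three\\ for the generalised Eulerian triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Deb, Dyachenko, Gilmore and Sokal conjectured that a generalisation $\bT(a,c,d,e)$ of the Eulerian triangle is coefficientwise totally positive. This is known when $a=0$ or $d=0$. Keeping all four indeterminates, we prove the conjecture for every minor of order at most three. We also obtain the positivity of a family of determinants of unbounded order, built from shifted rows. The proof uses representations of $\GL_r$ in prime characteristic. It applies equally to the triangle that counts generically weighted words by ascents, and for that triangle the order three is best possible.
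\end{abstract}

\noindent\textbf{Keywords:} Coefficientwise total positivity, Eulerian triangle, Steinberg module.

\section{Introduction}

Call a real matrix \emph{totally positive} if it has no negative minor, and \emph{totally positive of order $r$} if it has no negative minor of size at most $r$.\footnote{Part of the literature says ``totally nonnegative'' for this notion.} For a matrix of polynomials there is a stronger, \emph{coefficientwise}, version of each property: the minors in question must have no negative coefficient. We write $P\succeq0$ for a polynomial of this kind.

The best-known test case among combinatorial matrices is the Eulerian triangle $\bm A$. Its entry $A(n,k)$ counts the permutations of $[n+1]$ that have $k$ descents, and its first rows are
\[
(1),\quad (1,1),\quad (1,4,1),\quad (1,11,11,1),\quad (1,26,66,26,1).
\]

\begin{conjecture}[Brenti {\cite[Conjecture~6.10]{Brenti96}}]\label{conj.brenti}
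The matrix $\bm A$ is totally positive.
\end{conjecture}

Chen, Deb, Dyachenko, Gilmore and Sokal \cite{CDDGS} placed $\bm A$ in a family. Let $\bT(a,c,d,e)=(T(n,k))_{n,k\ge0}$ be given by $T(0,k)=\delta_{k0}$ and
\begin{equation}\label{eq.rec}
T(n,k)=[a(n-k)+c]\,T(n-1,k-1)+(dk+e)\,T(n-1,k)\qquad(n\ge1),
\end{equation}
where $T(n,k)=0$ for $k<0$. Then $\bm A=\bT(1,1,1,1)$.

\begin{conjecture}[{\cite[Conjecture~1.3]{CDDGS}}]\label{conj.main}
The matrix $\bT(a,c,d,e)$ is coefficientwise totally positive in $a,c,d,e$.
\end{conjecture}

Planar networks settle two special cases. The case $a=0$ goes back to Brenti \cite{Brenti95}. The case $d=0$ is the main theorem of \cite{CDDGS}; see Chen, Fu and Ruan \cite{CFR} for a general criterion of this kind. Neither case contains $\bm A$.

When both $a$ and $d$ are present, the closest result is due to Mao \cite{Mao}. He proved that $\bm A$ is totally positive of order three. After a rescaling of rows and columns, his Theorem~4.1 gives the same for all positive real values of $a,c,d,e$. His argument uses the zeros of the row polynomials, and it passes from contiguous minors to general ones by Fekete's lemma, which involves division. It therefore gives no information on coefficients. Our main result supplies that information.

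\begin{theorem}\label{thm.main}
The matrix $\bT(a,c,d,e)$ is coefficientwise totally positive of order three in $a,c,d,e$.
\end{theorem}

This is the case $r\le3$, $l_1=\dots=l_r=0$ of a statement about determinants of every order.

\begin{theorem}\label{thm.shift}
Consider nonnegative integers $n_1\le\dots\le n_r$, $l_1\le\dots\le l_r$ and $k_1<\dots<k_r$. If $r\ge4$, assume that $n_1=\dots=n_{r-2}$. Then
\[
\det\bigl(T(n_i,\,k_j-l_i)\bigr)_{1\le i,j\le r}\ \succeq\ 0 .
\]
\end{theorem}

We do not prove Conjecture~\ref{conj.main} for minors of order four or more, and we do not treat its six-variable extension \cite[Conjecture~1.4]{CDDGS}. Our last theorem shows that order three is the natural limit of the method. Fix an integer $b\ge1$ and indeterminates $x_{i,j}$ and $y_i$. For a word $w=w_1\cdots w_n$ in the letters $0,\dots,b-1$, put $w_0=0$ and $\mathrm{Asc}(w)=\{i\in[n]\colon w_{i-1}<w_i\}$. Define
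\begin{equation}\label{eq.words}
W(n,k)=\sum_{w\colon\,|\mathrm{Asc}(w)|=k}\ \prod_{i=1}^n x_{i,w_i}\prod_{i\in\mathrm{Asc}(w)}y_i ,
\end{equation}
the sum being over words of length $n$.

\begin{theorem}\label{thm.words}
The matrix $\bm W=(W(n,k))_{n,k\ge0}$ is coefficientwise totally positive of order three. For $b\ge3$ it has a minor of order four that is negative at some nonnegative values of the indeterminates.
\end{theorem}

In particular, the coefficient triangle of the $\bm s$-Eulerian polynomials of Savage and Visontai \cite{SV} is totally positive of order three for every sequence $\bm s$ of positive integers. To obtain its first rows, let $b$ be a common multiple of the relevant $s_i$, set $y_i=1$, and let $x_{i,j}$ be $1$ or $0$ according as $b/s_i$ does or does not divide $j$.

Section~\ref{sec.product} writes the rows of $\bT$ in terms of a product of periodic operators. One kind of factor in this product is totally positive only of order two. Section~\ref{sec.modular} shows that these factors nevertheless preserve a cone of characters of $\GL_r$ in characteristic $p$, and deduces the three theorems.

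\section{Refined row polynomials and a product formula for $\bT$}\label{sec.product}

By \eqref{eq.rec}, the entry $T(n,k)$ is homogeneous of degree $k$ in $(a,c)$ and of degree $n-k$ in $(d,e)$. Each determinant in Theorem~\ref{thm.shift} is therefore homogeneous in both pairs, so no two of its monomials merge when $a$ and $d$ are set equal to $1$. \emph{From now on we take $a=d=1$.}

Put $P_n(t)=\sum_kT(n,k)\,t^k$, and consider the operator
\[
L=cu+ev+uv\,(\partial_u+\partial_v)
\]
on polynomials in $u$ and $v$. Recurrence \eqref{eq.rec} says that $L^n1=\sum_kT(n,k)\,u^kv^{n-k}$. As operators,
\begin{equation}\label{eq.comm}
Lu=u\,(L+v),\qquad Lv=v\,(L+u).
\end{equation}
Hence $L$ commutes with $u-v$, and so $L+u$ commutes with $L+v$. For $0\le j\le n$ define
\[
R_{n,j}(t)=(L+u)^j(L+v)^{n-j}\,1\,\Big|_{u=t,\ v=1}.
\]
These polynomials play the part of the refinement of the Eulerian polynomials by the last letter of a permutation \cite{BW,SV}.

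\begin{lemma}\label{lem.refined}
For $0\le j\le n$ we have
\begin{align}
R_{n,j}&=\sum_{i=j}^{n-1}R_{n-1,i}\;+\;P_n\;+\;t\sum_{i=0}^{j-1}R_{n-1,i},\label{eq.window}\\
P_{n+1}&=e\,R_{n,n}+ct\,R_{n,0}.\label{eq.insert}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq.comm}, the polynomials $L^nu$ and $L^nv$ specialise at $(u,v)=(t,1)$ to $tR_{n,0}$ and $R_{n,n}$. Applying $L^n$ to $L1=cu+ev$ therefore gives \eqref{eq.insert}. Applying $L^n$ to $u-v$ gives
\begin{equation}\label{eq.a}
(t-1)P_n=tR_{n,0}-R_{n,n}.
\end{equation}
Since $(L+u)-(L+v)=u-v$ commutes with both operators, we also have
\begin{equation}\label{eq.b}
R_{n,j+1}-R_{n,j}=(t-1)R_{n-1,j}\qquad(0\le j<n).
\end{equation}
Let $S=\sum_{i<n}R_{n-1,i}$. Summing \eqref{eq.b} gives $R_{n,n}=R_{n,0}+(t-1)S$, and then \eqref{eq.a} gives $R_{n,0}=P_n+S$. This is \eqref{eq.window} for $j=0$. The other cases follow from \eqref{eq.b}.
\end{proof}

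We next turn these identities into operators with a common period. Let $\bfx$ be a set of indeterminates, and write $\calR=\Z[\bfx]$ and $\calR_+=\N[\bfx]$. Fix a prime $p$. We call the following $\calR$-linear operators on $\calR[z]$ \emph{elementary}. All their weights $\eta,\xi_j,\theta$ are taken from $\calR_+$.
\begin{enumerate}[label=(\roman*)]
\item The \emph{window} $\Omega_\eta$, given by
\[
\Omega_\eta\,z^m=\sum_{j=m}^{m+p-1}\eta^{\lfloor j/p\rfloor-\lfloor m/p\rfloor}z^j ,
\]
with $\eta^0=1$. Thus $\Omega:=\Omega_1$ is multiplication by $1+z+\dots+z^{p-1}$.
\item A \emph{diagonal operator} $z^m\mapsto\xi_{m\bmod p}\,z^m$.
\item An operator $1+\theta E_i$ with $1\le i\le p-1$. Here $E_iz^m=z^{m-1}$ if $m\equiv i\pmod p$, and $E_iz^m=0$ otherwise.
\end{enumerate}
Each of them commutes with multiplication by $z^p$.

Now take $\bfx=(c,e)$. For $0\le n\le p-2$, let $D_n$ be the diagonal operator with weight $1$ on the residues $0,\dots,n$, weight $c$ on the residue $n+1$, and weight $0$ elsewhere. Put $C_n=D_n(1+eE_{n+1})$. Then
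\[
C_nz^j=z^j\quad(0\le j\le n),\qquad C_nz^{n+1}=ez^n+cz^{n+1},\qquad C_nz^j=0\quad(n+1<j<p).
\]

\begin{proposition}\label{prop.product}
For $n<p$ and all $k\ge0$,
\[
T(n,k)=[z^{pk}]\ (\Omega C_0)(\Omega C_1)\cdots(\Omega C_{n-1})\,z^n .
\]
\end{proposition}

\begin{proof}
For $0\le n<p$, define a linear map $\varepsilon_n\colon\calR[z]\to\calR[t]$ by
\[
\varepsilon_n(z^{pq+j})=
\begin{cases}
t^qR_{n-1,j}&\text{if }0\le j<n,\\
t^qP_n&\text{if }j=n,\\
0&\text{if }n<j<p.
\end{cases}
\]
Identity \eqref{eq.window} states that $\varepsilon_n\Omega z^j=R_{n,j}$ for $0\le j\le n$. If $n\le p-2$, its case $j=0$ also shows that $\varepsilon_n\Omega z^{n+1}=tR_{n,0}$. Together with \eqref{eq.insert}, this proves that $\varepsilon_{n+1}$ and $\varepsilon_n\Omega C_n$ agree on $1,z,\dots,z^{p-1}$. Both maps turn multiplication by $z^p$ into multiplication by $t$, so they are equal. It follows that
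\[
P_n=\varepsilon_nz^n=\varepsilon_0(\Omega C_0)\cdots(\Omega C_{n-1})z^n .
\]
Finally, $\varepsilon_0$ sends $z^{pk}$ to $t^k$ and kills all other monomials.
\end{proof}

\section{Modular representations and total positivity}\label{sec.modular}

If every elementary operator had a totally positive matrix, Proposition~\ref{prop.product} and the Cauchy--Binet formula would prove Conjecture~\ref{conj.main}. But for $p\ge3$ the matrix of $\Omega$ contains the submatrix
\[
\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix},
\]
whose determinant is $-1$. We shall see that such negative terms cancel once we extract only the coefficients of the powers $z^{pk}$.

For real weights, cancellation of this sort is familiar from the total positivity of B-spline collocation matrices \cite{Karlin}. It is also the subject of the ``fully interlacing'' sequences of Athanasiadis and Wagner \cite{AW}. To control coefficients we use two known ideas from representation theory. The first is that translation functors act on characters of $\GL_r$ as the Chevalley generators of $\widehat{\mathfrak{sl}}_p$ (see \cite{CR}). The second is that weights divisible by $p$ are governed by the Steinberg module, as in the theory of Frobenius contraction \cite{GK}.

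\subsection{A cone of characters}

Fix $r\ge1$. For integers $m=(m_1<\dots<m_r)$, identify $z^{m_1}\wedge\dots\wedge z^{m_r}$ with the antisymmetric Laurent polynomial
\[
\Delta_m=\det\bigl(z_i^{m_j}\bigr)_{1\le i,j\le r}.
\]
Write $\Delta=\Delta_{(0,1,\dots,r-1)}$ and $\rho=(r-1,\dots,1,0)$. Then $\Delta_m/\Delta$ is the Schur function $s_\lambda$, where $\lambda$ is the weakly decreasing integer sequence with $\lambda+\rho=(m_r,\dots,m_1)$.

The \emph{type} of $m$, or of the corresponding $\lambda$, consists of the sum $m_1+\dots+m_r$ together with the multiset of residues of the $m_j$ modulo $p$. For a type $\kappa$, let $\pr_\kappa$ be the linear map that fixes the $\Delta_m$ of type $\kappa$ and kills the others.

Let $K$ be an algebraically closed field of characteristic $p$. A \emph{module} will mean a finite-dimensional rational $\GL_r(K)$-module. Its character $\ch M$ is a symmetric Laurent polynomial in $z_1,\dots,z_r$ with nonnegative coefficients. The simple modules $L(\lambda)$ are indexed by their highest weights, the weakly decreasing $\lambda\in\Z^r$. We need four standard facts.
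\begin{enumerate}[label=(F\arabic*)]
\item Every $s_\lambda$ is the character of a module, the Weyl module \cite[II.5.11]{Jantzen}.
\item \emph{Linkage principle.} The character $\ch L(\lambda)$ is an integer combination of Schur functions $s_\mu$ with $\mu$ of the same type as $\lambda$ \cite[II.6.13]{Jantzen}.
\item \emph{Steinberg's theorems.} For every weakly decreasing $\mu\in\Z^r$,
\[
\Delta(z)\,\ch L\bigl((p-1)\rho+p\mu\bigr)(z)=\Delta(z^p)\,\ch L(\mu)(z^p),
\]
where $z^p=(z_1^p,\dots,z_r^p)$ \cite[II.3.17--3.18]{Jantzen}.
\item If $\mu$ is a partition with $|\mu|<p$, then $\ch L(\mu)=s_\mu$. Indeed, polynomial representations of degree less than $p$ are semisimple \cite[\S2.6]{Green}, so the Weyl module is simple.
\end{enumerate}

Let $\calC$ be the set of finite combinations of the elements $\Delta\cdot\ch M$ with nonnegative rational coefficients. Passing to composition factors, we may always take the modules $M$ to be simple. This cone has three evident properties:
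\begin{itemize}
\item it contains every $\Delta_m$, by (F1);
\item it is stable under every $\pr_\kappa$, by (F2);
\item it is stable under multiplication by the character of a module, because we can take tensor products.
\end{itemize}
An element of $\calC$ may have negative coefficients in the basis $(\Delta_m)$. The next lemma shows that certain coefficients cannot be negative.

\begin{lemma}\label{lem.steinberg}
Suppose that $X\in\calC$ involves no negative powers of $z_1,\dots,z_r$. Let $0\le k_1<\dots<k_r$ satisfy $k_1+\dots+k_r<p$. Then the coefficient of $\Delta_{(pk_1,\dots,pk_r)}$ in $X$ is nonnegative.
\end{lemma}

\begin{proof}
Write $X=\Delta\sum_\lambda\nu_\lambda\ch L(\lambda)$ with all $\nu_\lambda>0$. The quotient $X/\Delta$ is a polynomial. There is no cancellation in the sum, and $z^\lambda$ occurs in $\ch L(\lambda)$. So every $\lambda$ that appears has $\lambda_r\ge0$.

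By (F2), only those $\lambda$ of the same type as $(pk_1,\dots,pk_r)$ contribute to the coefficient in question. For such a $\lambda$ we have $\lambda+\rho=p(\mu+\rho)$, where $\mu$ is a partition and
\[
|\mu|=k_1+\dots+k_r-|\rho|<p .
\]
Now (F3) and (F4) give $\Delta\cdot\ch L(\lambda)=\Delta(z^p)\,s_\mu(z^p)$. This is a single basis element $\Delta_m$, so its contribution is $0$ or $\nu_\lambda$.
\end{proof}

Let $\calC[\bfx]$ be the set of polynomials in $\bfx$ whose coefficients lie in $\calC$. The formulae that define the elementary operators make sense on Laurent polynomials in $z$. Their exterior powers therefore act on the span of the $\Delta_m$.

\begin{lemma}\label{lem.cone}
If $\Theta$ is an elementary operator, then $\bigwedge^r\Theta$ maps $\calC[\bfx]$ into itself.
\end{lemma}

\begin{proof}
We treat the three kinds of operator in turn.

(i) The operator $\bigwedge^r\Omega$ is multiplication by $\prod_{i=1}^r(1+z_i+\dots+z_i^{p-1})$. This is the character of
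\[
K[X_1,\dots,X_r]/(X_1^p,\dots,X_r^p),
\]
which is a module because the ideal is $\GL_r(K)$-stable in characteristic $p$. So $\bigwedge^r\Omega$ preserves $\calC$. For general $\eta$, observe that $\sum_j\lfloor m_j/p\rfloor$ depends only on the type $\kappa$ of $m$. Calling this number $q(\kappa)$, we have
\[
\textstyle\bigwedge^r\Omega_\eta=\displaystyle\sum_{q(\kappa')\ge q(\kappa)}\eta^{\,q(\kappa')-q(\kappa)}\ \pr_{\kappa'}\circ\bigl({\textstyle\bigwedge^r\Omega}\bigr)\circ\pr_\kappa .
\]
Each term preserves $\calC[\bfx]$.

(ii) A diagonal operator multiplies $\Delta_m$ by $\prod_j\xi_{m_j\bmod p}$. This element of $\calR_+$ depends only on the type of $m$. The exterior power is thus an $\calR_+$-combination of the maps $\pr_\kappa$.

(iii) Since $E_i^2=0$, we have $1+\theta E_i=\exp(\theta E_i)$. Hence
\[
\textstyle\bigwedge^r(1+\theta E_i)=\displaystyle\sum_{h=0}^r\frac{\theta^h}{h!}\,\widehat E_i^{\,h},
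\]
where $\widehat E_i$ denotes $E_i$ acting as a derivation. It suffices to show that $\widehat E_i$ preserves $\calC$.

The character of the dual of the natural module is $\chi=z_1^{-1}+\dots+z_r^{-1}$. The product $\chi\Delta_m$ is the sum of the $r$ wedges obtained by lowering one exponent $m_j$ by $1$. The element $\widehat E_i\Delta_m$ consists of those terms in which the lowered exponent had residue $i$.

Let $m$ have type $\kappa$. If $i$ is not among its residues, then $\widehat E_i\Delta_m=0$. Otherwise, let $\kappa'$ be obtained from $\kappa$ by lowering the sum by $1$ and replacing one residue $i$ with $i-1$. Lowering an exponent of any other residue gives a different type. So $\widehat E_i\pr_\kappa=\pr_{\kappa'}\circ\chi\circ\pr_\kappa$, and this map preserves $\calC$.
\end{proof}

\begin{theorem}\label{thm.allorders}
Let $\Theta$ be a product of elementary operators. Let $0\le m_1<\dots<m_r$ and $0\le k_1<\dots<k_r$, with $k_1+\dots+k_r<p$. Then
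\[
\det\bigl([z^{pk_j}]\,\Theta z^{m_i}\bigr)_{1\le i,j\le r}\ \succeq\ 0 .
\]
\end{theorem}

\begin{proof}
The determinant is the coefficient of $\Delta_{(pk_1,\dots,pk_r)}$ in $(\bigwedge^r\Theta)\Delta_m$. By Lemma~\ref{lem.cone}, this element lies in $\calC[\bfx]$. It contains no negative powers of the $z_i$, because $\Theta$ preserves $\calR[z]$. Apply Lemma~\ref{lem.steinberg} to the coefficient of each monomial in $\bfx$.
\end{proof}

\subsection{Rows of different lengths}

In Theorem~\ref{thm.allorders} the same operator $\Theta$ produces every row. In Proposition~\ref{prop.product}, later rows use longer products. We shall apply Theorem~\ref{thm.allorders} to the factors that all the rows share, and ordinary total positivity of order two to the remaining factors.

Call an element of an exterior power of $\calR[z]$ \emph{positive} if it is an $\calR_+$-combination of wedges of monomials with increasing exponents.

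\begin{lemma}\label{lem.two}
If $\Theta$ is elementary, then $\Theta$ and $\bigwedge^2\Theta$ preserve positive elements.
\end{lemma}

\begin{proof}
All entries of $\Theta$ lie in $\calR_+$. For diagonal and bidiagonal matrices, every minor is zero or a product of entries. This leaves the window.

Take $m<m'$ and $j<j'$, and suppose that the product $[z^{j'}]\Omega_\eta z^m\cdot[z^j]\Omega_\eta z^{m'}$ is nonzero. Then $m<m'\le j<j'<m+p$. Consequently $[z^j]\Omega_\eta z^m\cdot[z^{j'}]\Omega_\eta z^{m'}$ is the same power of $\eta$, and the minor vanishes. In all other cases the minor is a product of two entries.
\end{proof}

\begin{proposition}\label{prop.peel}
Let $\Theta_0,\dots,\Theta_N$ be products of elementary operators, and let $s_0,\dots,s_N$ be nonnegative integers such that
\begin{equation}\label{eq.tri}
\Theta_n\bigl(z^{s_n}\calR[z]\bigr)\subseteq z^{s_{n-1}}\calR[z]\qquad(1\le n\le N).
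\end{equation}
Put $F(n,k)=[z^{pk}]\,\Theta_0\Theta_1\cdots\Theta_n\,z^{s_n}$. Let $n_i,l_i,k_j$ be as in Theorem~\ref{thm.shift}, with $n_r\le N$ and $k_1+\dots+k_r<p$. Then
\[
\det\bigl(F(n_i,\,k_j-l_i)\bigr)_{1\le i,j\le r}\ \succeq\ 0 .
\]
\end{proposition}

\begin{proof}
The case $r=1$ is clear, so let $r\ge2$. Write $n=n_1$, $n'=n_{r-1}$ and $n''=n_r$, and define
\[
f_i=\Theta_{n+1}\cdots\Theta_{n_i}\,z^{pl_i+s_{n_i}}\qquad(1\le i\le r).
\]
Our operators commute with $z^p$, so
\[
F(n_i,k-l_i)=[z^{pk}]\,\Theta_0\cdots\Theta_nf_i .
\]
By Theorem~\ref{thm.allorders} and linearity, it is enough to show that $f_1\wedge\dots\wedge f_r$ is positive.

Put $\beta=pl_{r-1}+s_{n'}$ and $g=\Theta_{n'+1}\cdots\Theta_{n''}z^{pl_r+s_{n''}}$. The polynomial $g$ is positive. It is divisible by $z^\beta$, by \eqref{eq.tri} and the inequality $l_r\ge l_{r-1}$. Hence $z^\beta\wedge g$ is positive. By Lemma~\ref{lem.two}, so is
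\[
f_{r-1}\wedge f_r=\textstyle\bigwedge^2(\Theta_{n+1}\cdots\Theta_{n'})\,(z^\beta\wedge g).
\]
By \eqref{eq.tri} again, every exponent in this element is at least $pl_{r-1}+s_n$.

For $i\le r-2$ we have $n_i=n$, and so $f_i=z^{pl_i+s_n}$. These exponents increase weakly and do not exceed $pl_{r-1}+s_n$. In the expansion of $f_1\wedge\dots\wedge f_r$, each term therefore either vanishes or has its exponents already in increasing order.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm.main} and~\ref{thm.shift}]
Take $N=n_r$, and choose a prime $p$ that exceeds both $N$ and $k_1+\dots+k_r$. Let $\Theta_0$ be the identity, let $\Theta_n=\Omega C_{n-1}$ for $1\le n\le N$, and let $s_n=n$. The operator $C_{n-1}$ lowers exponents by at most one, and $\Omega$ does not lower them, so \eqref{eq.tri} holds. By Proposition~\ref{prop.product} we have $F(n,k)=T(n,k)$. Proposition~\ref{prop.peel} now gives Theorem~\ref{thm.shift} for $a=d=1$. The general case follows by homogeneity, as explained at the start of Section~\ref{sec.product}. Theorem~\ref{thm.main} is a special case.
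\end{proof}

\subsection{Words, and what happens at order four}

\begin{proof}[Proof of Theorem~\ref{thm.words}]
Given a minor of order at most three, choose a prime $p$ that exceeds both $b$ and the sum of the column indices. Let $G_i$ be the diagonal operator with weights $x_{i,0},\dots,x_{i,b-1},0,\dots,0$. Then
\begin{equation}\label{eq.wordproduct}
W(n,k)=[z^{pk}]\ \Omega_{y_1}\,(G_1\Omega_{y_2})\cdots(G_n\Omega_{y_{n+1}})\,1 .
\end{equation}
To see this, read the product from the right. The first window produces $\sum_{j<p}z^j$, which chooses the letter $w_n$. For each $i$, the operator $G_i$ attaches the weight $x_{i,w_i}$. The window $\Omega_{y_i}$ then chooses $w_{i-1}$ as the new residue, with an extra factor $y_iz^p$ exactly when $w_{i-1}<w_i$. Extracting the coefficient of $z^{pk}$ forces $w_0=0$ and $|\mathrm{Asc}(w)|=k$. This proves \eqref{eq.wordproduct}. The first assertion follows from Proposition~\ref{prop.peel}, with all $s_n=0$.

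For the second assertion, give weight $0$ to all letters greater than $2$. For the remaining letters set
\[
x_{i,j}=1\quad(i\le4),\qquad (x_{5,0},x_{5,1},x_{5,2})=(0,0,1),\qquad (y_1,\dots,y_5)=(1,1,1,y,0).
\]
Let $t$ mark ascents. The words of length three that end in $0$, $1$ and $2$ have generating polynomials
\[
U_0=1+7t+t^2,\qquad U_1=6t+3t^2,\qquad U_2=3t+6t^2 .
\]
For words of length four, the corresponding polynomials are
\[
V_0=U_0+U_1+U_2,\qquad V_1=ytU_0+U_1+U_2,\qquad V_2=yt(U_0+U_1)+U_2 .
\]
Rows $2,3,4,5$ of $\bm W$ have generating polynomials $U_0$, $V_0$, $V_0+V_1+V_2$ and $V_2$. After row operations, their minor on the columns $0,1,2,3$ is
\[
\det\begin{pmatrix}
1&7&1&0\\
0&9&9&0\\
0&9+y&9+7y&y\\
0&3+y&6+13y&4y
\end{pmatrix}=27y\,(4y-1).
\]
This is negative for $0<y<1/4$.
\end{proof}

The conclusion of Proposition~\ref{prop.peel} is thus false for general minors of order four. A proof of Conjecture~\ref{conj.main} along these lines must use the particular operators $C_n$, and not merely the fact that they are products of elementary ones.

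Such a proof must also exploit cancellation between different terms. The polynomials $P_4$ and $P_5$ are positive combinations of $P_3,\ tR_{2,0},\ tR_{2,1},\ tR_{2,2}$ and their multiples by powers of $t$. Yet at $(c,e)=(2,1)$, the coefficient matrix of $P_2,\ P_3,\ tR_{2,0},\ tR_{2,1}$ is
\[
\begin{pmatrix}
1&7&4&0\\
1&18&33&8\\
0&4&12&4\\
0&2&12&6
\end{pmatrix},
\]
and its determinant is $-8$.

\begin{thebibliography}{99}

\bibitem{AW} C.~A. Athanasiadis and D.~G. Wagner, \emph{Veronese sections and interlacing matrices of polynomials and formal power series}, arXiv:2404.12989.

\bibitem{Brenti95} F.~Brenti, \emph{Combinatorics and total positivity}, J. Combin. Theory Ser. A \textbf{71} (1995), 175--218.

\bibitem{Brenti96} F.~Brenti, \emph{The applications of total positivity to combinatorics, and conversely}, in: Total Positivity and its Applications (Jaca, 1994), Kluwer, 1996, 451--473.

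\bibitem{BW} F.~Brenti and V.~Welker, \emph{$f$-vectors of barycentric subdivisions}, Math. Z. \textbf{259} (2008), 849--865.

\bibitem{CDDGS} X.~Chen, B.~Deb, A.~Dyachenko, T.~Gilmore and A.~D. Sokal, \emph{Coefficientwise total positivity of some matrices defined by linear recurrences}, S\'em. Lothar. Combin. \textbf{85B} (2021), Art.~30; arXiv:2012.03629.

\bibitem{CFR} X.~Chen, L.~Fu and J.~Ruan, \emph{A unified planar network approach to total positivity of combinatorial matrices and real-rootedness of polynomials}, arXiv:2512.08369.

\bibitem{CR} J.~Chuang and R.~Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. \textbf{167} (2008), 245--298.

\bibitem{Green} J.~A. Green, \emph{Polynomial Representations of $\GL_n$}, Lecture Notes in Math. 830, 2nd ed., Springer, 2007.

\bibitem{GK} M.~Gros and M.~Kaneda, \emph{Contraction par Frobenius de $G$-modules}, Ann. Inst. Fourier \textbf{61} (2011), 2507--2542.

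\bibitem{Jantzen} J.~C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{Karlin} S.~Karlin, \emph{Total Positivity}, Stanford University Press, 1968.

\bibitem{Mao} J.~Mao, \emph{Eulerian triangle is totally positive of order 3}, arXiv:2608.29224.

\bibitem{SV} C.~D. Savage and M.~Visontai, \emph{The $\bm s$-Eulerian polynomials have only real roots}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1441--1466.

\end{thebibliography}

\end{document}
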